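\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{defi}[pro]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\xbf}{\mathbf x}
\newcommand{\muv}{\mu_V}
\newcommand{\om}{\overline m}
\newcommand{\yg}{|y|^\gamma}
\newcommand{\nab}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title{Next Order Asymptotics for Riesz Interactions\\ without Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

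\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Petrache and Serfaty on the ground states of $n$ confined
points in $\R^d$ with Riesz interaction $|x|^{-s}$, $d-2\le s<d$, or with logarithmic interaction in
dimensions $1$ and $2$. That theorem expresses the next to leading order term of the energy through a
renormalized energy, and shows that the ground states minimize this energy at the microscopic scale.
We replace the screening construction by two simple steps. A smooth cutoff, followed by the
subtraction of a local average, turns any infinite configuration into a positive measure of mass $n$
with almost the same energy per unit volume. The minimum principle then turns this measure into $n$
points. The equilibrium density only needs to be bounded and almost everywhere continuous.
\end{abstract}

\section{Introduction}

We are concerned with the minimizers, for large $n$, of the energy
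\begin{equation}\label{Hn}
H_n(x_1,\dots,x_n)=\sum_{i\neq j}g(x_i-x_j)+n\sum_{i=1}^nV(x_i)
\end{equation}
of $n$ points of $\R^d$ in a confining potential $V$. The kernel is either
\begin{equation}\label{riesz}
g(x)=|x|^{-s},\qquad s>0,\quad d-2\le s<d,
\end{equation}
or
\begin{equation}\label{log}
g(x)=-\log|x|,\qquad d\in\{1,2\},
\end{equation}
in which case we put $s=0$. The Coulomb kernels are those with $s=d-2$. The role of these systems in
approximation theory and in statistical mechanics is described in \cite{bhs,lewin,lectures}.

The leading term of $\min H_n$ is $n^2\En(\muv)$, where the equilibrium measure $\muv$ minimizes
\[
\En(\mu)=\iint g(x-x')\,d\mu(x)\,d\mu(x')+\int V\,d\mu
\]
among probability measures. The following term was found by Sandier and Serfaty \cite{ss2d,ss1d} for
the logarithmic kernels, by Rougerie and Serfaty \cite{rs} for the Coulomb kernels, and by Petrache and
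Serfaty \cite{ps} in the whole range above.

\begin{theo}\label{th1}
Under the assumptions of Section \ref{secass}, as $n\to\infty$,
\begin{align*}
\min H_n&=n^2\En(\muv)+n^{1+\frac sd}\,\xi_{d,s}\int\muv^{1+\frac sd}+o(n^{1+\frac sd})
&&\text{in case \eqref{riesz}},\\
\min H_n&=n^2\En(\muv)-\frac nd\log n+n\Big(\xi_{d,0}-\frac1d\int\muv\log\muv\Big)+o(n)
&&\text{in case \eqref{log}}.
\end{align*}
Up to a normalizing factor, $\xi_{d,s}$ is the minimum of the renormalized energy $\W$ over infinite
configurations of density one.
\end{theo}

Our purpose is to give a simpler proof of this expansion and of the finer Theorem \ref{th2} below,
which describes the minimizers. These are Theorems 1 and 4 in the September 2014 version of \cite{ps},
whose numbering we follow.

The lower bound on $H_n$ comes from a soft compactness argument. The difficulty is the upper bound,
where $n$ points must be produced from an infinite configuration of which one only knows that its
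electric field has finite energy per unit volume. To our knowledge, all earlier proofs do this by
\emph{screening}, that is, by rebuilding the configuration near the boundary of a box so that the
normal component of the field vanishes. In \cite[Sections 6 and 7]{ps} this requires a good boundary,
subdivisions into cells of integer mass, several degenerate Neumann problems, the decay of the field
in an auxiliary variable, the separation of periodic minimizers, and a tiling adapted to the behavior
of $\muv$ near the edge of its support. Screening was later refined in \cite{ls,as,lectures,peilen},
and it underlies the comparison of $\W$ with an intrinsic energy in \cite{leble}. For the
three-dimensional Coulomb kernel and a uniform background, the existence of a thermodynamic limit goes
back to Lieb and Narnhofer \cite{ln}, whose method relies on Newton's theorem and does not involve $\W$.

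We replace the whole construction by two observations.
\begin{itemize}
\item Multiply the charge of an infinite system by a smooth cutoff at scale $L$, and subtract from the
result its own local average at a scale $\ell\ll L$. The new charge is neutral, and one integration by
parts shows that its energy is at most $(1+C\ell/L)^2$ times that of the original field in the box. If
$\ell$ is a fixed fraction of $L$, the subtracted average is small enough to be absorbed by the
background. This yields a positive measure of mass exactly $n$, made mostly of intact smeared charges
(Section \ref{secupper}).
\item Such a measure is as good a competitor as a configuration of points. Split it into $n$
probability measures. Their interaction energy is affine in each of them, and the minimum principle
allows us to move them one at a time onto the support of $\muv$ (Section \ref{secpoints}).
\end{itemize}
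No boundary value problem has to be solved, no separation of the points is needed, and the boundary of
the support plays no role.

Both observations have antecedents. Compensating the boundary charges of a piece of crystal by a
continuous distribution is the idea of the fluid layer of Lewin, Lieb and Seiringer \cite{lls}.
Drawing one point from each piece of unit mass is the classical method of jittered sampling, see
\cite[Chapter 6]{bhs}. The minimum principle is applied to one point at a time in
\cite[Section 4]{ps}, after \cite{rns,rs} and an unpublished argument of Lieb, to show that minimizers
are separated and lie in the support of $\muv$. What we believe to be new is the cutoff estimate
\eqref{key} and the use of the minimum principle to build competitors. The splitting formula, the
monotonicity in the truncation parameter and the lower bound are streamlined versions of arguments
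from \cite{gl,ss2d,rs,ps}; we prove them in full, so that no result of those papers is used. We do not
address the other applications of screening, such as periodic minimizing sequences, local laws or
positive temperature.

\subsection{The equilibrium measure and the assumptions}\label{secass}

We take $V:\R^d\to(-\infty,+\infty]$ lower semicontinuous, bounded below and finite on a set of
positive $g$-capacity. At infinity we require $V\to+\infty$ in case \eqref{riesz}, and
$\frac12V-\log|x|\to+\infty$ in case \eqref{log}. By Frostman's theorem \cite{frostman} (see also
\cite[Chapter 2]{lectures}), $\muv$ exists and is unique, $\En(\muv)$ is finite, $\Sigma=\supp\muv$ is
compact, and
\begin{equation}\label{zeta}
\zeta=g*\muv+\tfrac12V-\En(\muv)+\tfrac12\int V\,d\muv
\end{equation}
is nonnegative quasi-everywhere and vanishes $\muv$-almost everywhere. Our only regularity assumption
is that
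\begin{equation}\label{ass}
\muv\text{ has a density, bounded by some }\om\text{ and continuous at almost every point of }\R^d.
\end{equation}
The density is also denoted by $\muv$. This is weaker than the assumptions of \cite{ps}, where $\muv$
is H\"older continuous in $\Sigma$ and comparable to a power of the distance to $\partial\Sigma$, and
$\partial\Sigma$ is $C^1$. As in \cite{ps}, we take the inequality $\zeta\ge0$ to hold at every point,
which is automatic if $V$ is continuous.\footnote{Some such convention is needed. In case \eqref{log},
giving $V$ a very negative value at a single point does not change $\muv$, but lowers $\min H_n$ by an
amount of order $n$.}

\subsection{The extended space}

Following \cite{ps}, we use the extension of Caffarelli and Silvestre \cite{cs}. Let $k=0$ if $s=d-2$
and $k=1$ otherwise, and let
\[
\gamma=s+2-d-k\in(-1,1).
\]
Points of $\R^{d+k}$ are written $X=(x,y)$, and $\yg=1$ if $k=0$. We identify $\R^d$ with
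$\R^d\times\{0\}$, and a function $b$ on $\R^d$ with the measure $b(x)\,dx$ carried by this subspace.
The kernel $g$ is extended radially to $\R^{d+k}$. For $\eta>0$ we set
\[
g_\eta=\min(g,g(\eta)),\qquad f_\eta=g-g_\eta,
\]
and we let $\delta_0^{(\eta)}$ be the probability measure on the sphere $\{|X|=\eta\}$ with density
proportional to $\yg$. Since $r^{d+k+\gamma-1}g'(r)$ is constant, an integration in polar coordinates
gives
\begin{equation}\label{fund}
-\dive(\yg\nab g)=c\,\delta_0,\qquad-\dive(\yg\nab g_\eta)=c\,\delta_0^{(\eta)}
\end{equation}
for a constant $c=c_{d,s}>0$. For a measure $\nu$ on $\R^d$ we write $\nu^{(\eta)}=\nu*\delta_0^{(\eta)}$.

\subsection{The renormalized energy}

A \emph{configuration} is a locally finite sum $\nu$ of unit Dirac masses at points of $\R^d$,
repetitions being allowed. Let $b\ge0$ be a bounded function on $\R^d$. A gradient vector field $E$ on
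$\R^{d+k}$, with $E$ and $\yg E$ locally integrable, is \emph{compatible} with $(\nu,b)$ if
\begin{equation}\label{compat}
-\dive(\yg E)=c\,(\nu-b).
\end{equation}
The pair $(\nu,b)$ is then determined by $E$, and we put $E_\eta=E-\nab f_\eta*\nu$. We denote by
$K_R$ the cube $[-R/2,R/2]^d$.

\begin{defi}
For a constant $m\ge0$, $\A_m$ is the set of fields compatible with $(\nu,m)$ for some configuration
$\nu$. For $E\in\A_m$ and $0<\eta<1$,
\[
\W_\eta(E)=\limsup_{R\to\infty}\frac1{R^d}\int_{K_R\times\R^k}\yg|E_\eta|^2-c\,m\,g(\eta),
\qquad\W(E)=\lim_{\eta\to0}\W_\eta(E).
\]
\end{defi}

The last limit exists by Proposition \ref{mono}. We set $\xi_{d,s}=c^{-1}\inf_{\A_1}\W$.

\subsection{Blow-up and main result}

Given $\xbf_n=(x_1,\dots,x_n)$, we define the blown-up quantities
\[
L=n^{1/d},\qquad x_i'=Lx_i,\qquad\mu'=\muv(\cdot/L),\qquad
E_n=\nab g*\Big(\sum_{i=1}^n\delta_{x_i'}-\mu'\Big).
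\]
Note that $\mu'$ has mass $n$. The rescaled energy is\footnote{The coefficient $\frac1d$ below is
misprinted as $\frac12$ in \cite[Theorem 4]{ps}; it is correct in the splitting formula of that paper.}
\[
\F_n(\xbf_n)=\begin{cases}
n^{-1-\frac sd}\big(H_n(\xbf_n)-n^2\En(\muv)\big)&\text{in case \eqref{riesz}},\\[1mm]
n^{-1}\big(H_n(\xbf_n)-n^2\En(\muv)+\frac nd\log n\big)&\text{in case \eqref{log}}.
\end{cases}
\]
Fix $1\le q<q_0=\min(2,\frac2{\gamma+1},\frac{d+k}{s+1})$ and let
$\X=\Sigma\times L^q_\loc(\R^{d+k},\R^{d+k})$. We use the strong topology of $L^q_\loc$, so that $\X$
is a Polish space; convergence of probability measures for the weak topology of $L^q_\loc$ is a
consequence. For $z\in\R^d$, let $T_zE=E(z+\cdot)$. The microscopic behavior of $\xbf_n$ is encoded in
the law $P_n$ of $(x,T_{Lx}E_n)$, where $x$ is uniformly distributed in $\Sigma$.

\begin{defi}
A probability measure $P$ on $\X$ is admissible if its first marginal is uniform on $\Sigma$, if
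$E\in\A_{\muv(x)}$ for $P$-a.e.\ $(x,E)$, and if $P$ is invariant under
$(x,E)\mapsto(x,T_{\lambda(x)}E)$ for every $C^1$ map $\lambda:\Sigma\to\R^d$. For such a $P$ we set
\[
\widetilde\W(P)=\frac{|\Sigma|}c\int\W(E)\,dP(x,E),
\]
and $\widetilde\W(P)=+\infty$ otherwise.
\end{defi}

\begin{theo}[Microscopic behavior of minimizers]\label{th2}
Under the assumptions of Section \ref{secass}, the infimum defining $\xi_{d,s}$ is finite and attained.
For each $n$, let $\xbf_n$ minimize $H_n$. Then $\{P_n\}$ is relatively compact for the weak
convergence of probability measures on $\X$. Each of its limit points $P$ is admissible, and
\[
\lim_{n\to\infty}\F_n(\xbf_n)=\widetilde\W(P)=\min\widetilde\W=
\begin{cases}
\xi_{d,s}\int\muv^{1+\frac sd}&\text{in case \eqref{riesz}},\\[1mm]
\xi_{d,0}-\frac1d\int\muv\log\muv&\text{in case \eqref{log}}.
\end{cases}
\]
Moreover, for $P$-a.e.\ $(x,E)$, the field $E$ is a minimizer of $\W$ in $\A_{\muv(x)}$.
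\end{theo}

Theorem \ref{th1} is contained in this statement. Section \ref{secprel} collects the preliminaries and
Section \ref{seclower} contains the lower bound. Sections \ref{secpoints} and \ref{secupper} give the
upper bound and conclude the proof.

\section{Splitting formula and basic properties of $\W$}\label{secprel}

For vector fields or functions on $\R^{d+k}$ we write
\[
\langle E,E'\rangle=\frac1c\int_{\R^{d+k}}\yg E\cdot E',\qquad\|E\|^2=\langle E,E\rangle,
\]
and $\|E\|_U$ when the integral is restricted to $U\times\R^k$, with $U\subset\R^d$. By \eqref{fund},
equation \eqref{compat} is equivalent to
\begin{equation}\label{weak}
\langle E_\eta,\nab\vp\rangle=\int\vp\,d(\nu^{(\eta)}-b)
\end{equation}
for all test functions $\vp$. By mollification, this extends to Lipschitz $\vp$ with compact support.
We put $a_\eta=\int_{\R^d}f_\eta\,dx$, which is a constant times $\eta^{d-s}$. Since $f_\eta$ is
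radially nonincreasing,
\begin{equation}\label{aeta}
0\le f_\eta*b\le a_\eta\sup b\quad\text{in }\R^{d+k}.
\end{equation}

\subsection{Potentials and the minimum principle}

We will cut smeared charges into pieces. When $\gamma\neq0$, the potential of such a piece is not its
convolution with $g$, so we first recall the little potential theory that we need.

We call \emph{elementary} the measures of the following two kinds: $\nu^{(\eta)}$, where $\eta>0$ and
$\nu$ is any finite positive measure with compact support in $\R^d$; and $b$, where $b\ge0$ is a
bounded function with compact support in $\R^d$. Their potentials $g_\eta*\nu$ and $g*b$ are
continuous. A signed measure $\rho$ is \emph{regular} if $|\rho|$ is bounded above by a finite sum of
elementary measures.

\begin{lem}\label{pot}
To each regular $\rho$ one can associate linearly a potential $h^\rho$, equal to the one above if
$\rho$ is elementary, in such a way that $D(\rho,\rho')=\int h^\rho\,d\rho'$ is a symmetric bilinear
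form on regular measures. Writing $D(\rho)=D(\rho,\rho)$, we have:
\begin{enumerate}
\item If $s>0$, or if $\rho$ has total mass zero, then
\[
D(\rho)=\|\nab h^\rho\|^2=\sup\Big\{\Big(\int\vp\,d\rho\Big)^2:\
\vp\in C_c^\infty(\R^{d+k}),\ \|\nab\vp\|\le1\Big\}.
\]
\item If $s=0$ and $\tau$ is a regular probability measure, then $D(\tau)\ge-\log\diam\supp\tau$.
\item Let $\sigma\ge0$ be regular, with mass less than $n$, and let $U=h^{\sigma-\mu'}$. If $U\ge t$
holds $\mu'$-a.e.\ for some $t\in\R$, then $\int U\,d\tau\ge t$ for every regular probability measure
$\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The case $s=0$.} Here $d+k=2$ and $\gamma=0$, and we set $h^\rho=g*\rho$. If
$0\le\rho\le\bar\rho$ with $\bar\rho$ a sum of elementary measures, then $g*\rho$ and
$g*(\bar\rho-\rho)$ are lower semicontinuous and their sum is continuous. Hence every $h^\rho$ is
continuous. The symmetry of $D$ and item 2 are clear.

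If $\rho$ has mass zero, then $h^\rho=O(|X|^{-1})$ and $\nab h^\rho=O(|X|^{-2})$ at infinity. Green's
formula, applied to mollifications of $\rho$, gives $D(\rho)=\|\nab h^\rho\|^2$. By mollifying and
cutting off, $h^\rho$ is a limit of test functions for the seminorm $\|\nab\cdot\|$. Since
$\int\vp\,d\rho=\langle\nab h^\rho,\nab\vp\rangle$, item 1 follows.

In item 3, $U$ is continuous, superharmonic outside $\supp\mu'$, and tends to $+\infty$ at infinity.
Its minimum is therefore attained on $\supp\mu'$, where $U\ge t$ by continuity.

\emph{The case $s>0$.} Let $\mathcal H$ be the completion of $C_c^\infty(\R^{d+k})$ for the norm
$\|\nab\vp\|$. Testing the identity $\dive(\yg X|X|^{-2})=s\,\yg|X|^{-2}$ against $\vp^2$ gives Hardy's
inequality $\|\vp/|X|\|\le\frac2s\|\nab\vp\|$, so $\mathcal H$ is a space of functions. Since
$g=O(|X|^{-s})$ and $\nab g=O(|X|^{-s-1})$, it contains the Lipschitz functions $g_\eta*\nu$, and
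$\|\nab g_\eta*\nu\|^2=\int g_\eta*\nu\,d\nu^{(\eta)}$. It also contains $g*b$, which is the uniform
limit as $\eta\to0$ of the functions $g_\eta*b$, these being bounded in $\mathcal H$.

If $|\rho|\le\bar\rho$, where $\bar\rho$ is a sum of elementary measures with potential $\bar h$, then
by \eqref{fund}
\[
\int|\vp|\,d|\rho|\le\int|\vp|\,d\bar\rho=\langle\nab\bar h,\nab|\vp|\rangle
\le\|\nab\bar h\|\,\|\nab\vp\|,\qquad\vp\in C_c^\infty(\R^{d+k}).
\]
Thus the elements of $\mathcal H$ have a trace in $L^1(|\rho|)$, which for the explicit potentials
above is their pointwise value. We define $h^\rho\in\mathcal H$ by the Riesz representation theorem:
\[
\langle\nab h^\rho,\nab v\rangle=\int v\,d\rho\qquad\text{for all }v\in\mathcal H.
\]
The symmetry of $D$ and item 1 follow.

For item 3, let $t_0=\min(t,0)$ and $v=(t_0-U)_+$. If test functions $\vp_j$ converge to $U$ in
$\mathcal H$, then the compactly supported functions $(t_0-\vp_j)_+$ are bounded in $\mathcal H$. So
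$v\in\mathcal H$, and its traces are obtained by truncating those of $U$. In particular $v=0$ holds
$\mu'$-a.e., and
\[
\|\nab v\|^2=-\langle\nab U,\nab v\rangle=\int v\,d(\mu'-\sigma)\le0.
\]
Hence $v=0$, and $\int U\,d\tau\ge t_0$ for every regular probability measure $\tau$. Choosing
$\tau=\delta_0^{(R)}$ with $R$ large gives
\[
t_0\le\int g_R\,d(\sigma-\mu')=g(R)\int d(\sigma-\mu')<0,
\]
so that $t_0=t$.
\end{proof}

\subsection{The splitting formula}

Let
\[
G_n(x_1',\dots,x_n')=\sum_{i\neq j}g(x_i'-x_j')-2\sum_{i=1}^nh^{\mu'}(x_i')+D(\mu').
\]

\begin{lem}
For any distinct points $x_1,\dots,x_n$ and any $0<\eta<1$,
\begin{gather}
\F_n(\xbf_n)=\frac1nG_n(x_1',\dots,x_n')+2n^{-\frac sd}\sum_{i=1}^n\zeta(x_i),\label{split}\\
\frac1n\|(E_n)_\eta\|^2\le\F_n(\xbf_n)+g(\eta)+2\om a_\eta.\label{onsager}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{zeta} we have $V=2\zeta-2g*\muv+\En(\muv)+D(\muv)$. Inserting this in \eqref{Hn},
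\[
H_n-n^2\En(\muv)=2n\sum_i\zeta(x_i)
+\Big[\sum_{i\neq j}g(x_i-x_j)-2n\sum_ig*\muv(x_i)+n^2D(\muv)\Big].
\]
In case \eqref{riesz} the bracket equals $n^{s/d}G_n$. In case \eqref{log} it equals
$G_n+(n(n-1)-2n^2+n^2)\log L=G_n-\frac nd\log n$. This proves \eqref{split}.

By item 1 of Lemma \ref{pot}, $\|(E_n)_\eta\|^2=D(\sum_i\delta_{x_i'}^{(\eta)}-\mu')$, and we expand the
square. We have $D(\delta_p^{(\eta)})=g(\eta)$ and, by \eqref{aeta},
$D(\delta_p^{(\eta)},\mu')\ge h^{\mu'}(p)-\om a_\eta$. Since $g_\eta\le g_\alpha$ for $\alpha<\eta$,
\[
D(\delta_p^{(\eta)},\delta_{p'}^{(\eta)})\le D(\delta_p^{(\alpha)},\delta_{p'}^{(\eta)})
=\int g_\eta(X-p')\,d\delta_p^{(\alpha)}(X)\xrightarrow[\alpha\to0]{}g_\eta(p-p')\le g(p-p').
\]
Hence $\|(E_n)_\eta\|^2\le G_n+ng(\eta)+2n\om a_\eta$, and \eqref{onsager} follows from $\zeta\ge0$.
\end{proof}

\subsection{Density of points and monotonicity of $\W_\eta$}

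\begin{lem}\label{count}
Let $E$ be compatible with $(\nu,b)$, and let $0<\eta<1$.
\begin{enumerate}
\item For all $z\in\R^d$ we have $\nu(z+K_1)\le C(1+\|E_\eta\|_{z+K_4})$, where $C$ depends only on
$d$, $s$ and an upper bound for $b$.
\item If $b=m$ is constant and $\W_\eta(E)<\infty$, then the measures $R^{-d}\nu(R\,\cdot)$ converge
vaguely to $m\,dx$ as $R\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For item 1, apply \eqref{weak} to the translate by $z$ of a fixed test function $\vp\ge0$, equal to $1$
on $K_3\times[-1,1]^k$ and supported in $K_4\times\R^k$.

For item 2, let $\vp$ be any test function. As $d+k+\gamma-2=s$, we have
$\|\nab(\vp(\cdot/R))\|=R^{s/2}\|\nab\vp\|$, and \eqref{weak} gives
\[
\int\vp(X/R)\,d(\nu^{(\eta)}-m)=O(R^{\frac s2+\frac d2})=o(R^d).
\]
So the positive measures $R^{-d}\nu^{(\eta)}(R\,\cdot)$ converge to $m\,dx$ in the sense of
distributions, hence vaguely. After rescaling, the smearing moves mass by at most $1/R$, and the claim
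follows.
\end{proof}

\begin{pro}\label{mono}
For $E\in\A_m$ and $0<\alpha<\eta<1$,
\[
\W_\eta(E)\le\W_\alpha(E)+2c\,m^2a_\eta.
\]
Consequently $\W(E)$ exists in $(-\infty,+\infty]$, all the $\W_\eta(E)$ are finite if $\W(E)$ is, and
$\W_\alpha\ge-C(m+m^2)$ on $\A_m$ for $\alpha<\frac12$.
\end{pro}

\begin{proof}
We may assume $\W_\alpha(E)<\infty$. Let $u=(f_\eta-f_\alpha)*\nu$, so that $E_\alpha=E_\eta+\nab u$.
The function $f_\eta-f_\alpha$ is Lipschitz, lies between $0$ and $f_\eta$, and equals
$g(\alpha)-g(\eta)$ on $\{|X|\le\alpha\}$. By item 1 of Lemma \ref{count}, applied to $E_\alpha$,
\[
\|u\|_{K_R}^2+\|\nab u\|_{K_R}^2\le C_{\alpha,\eta}\sum_{z\in\mathbb Z^d\cap K_{R+3}}\nu(z+K_1)^2=O(R^d).
\]
In particular $\|E_\eta\|_{K_R}^2=O(R^d)$. Fix $\theta<1$ and a function $\chi=\chi(x)$ supported in
$K_R$ and equal to $1$ on $K_{\theta R}$, with $0\le\chi\le1$ and $|\nab\chi|\le C_\theta/R$. Using
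\eqref{weak} with $\vp=\chi u$, for both $\alpha$ and $\eta$, we get
\begin{align*}
\|E_\alpha\|_{K_R}^2-\|E_\eta\|_{K_{\theta R}}^2&\ge\langle\chi\nab u,E_\alpha+E_\eta\rangle\\
&=\int\chi u\,d(\nu^{(\alpha)}+\nu^{(\eta)}-2m)-\langle u\nab\chi,E_\alpha+E_\eta\rangle\\
&\ge(g(\alpha)-g(\eta))\,\nu(K_{\theta R-2})-2m\,a_\eta\,\nu(K_{R+2})-O(R^{d-1}).
\end{align*}
Divide by $R^d$, let $R\to\infty$ using item 2 of Lemma \ref{count}, and then let $\theta\to1$. This is
the inequality. The consequences follow from $a_\eta\to0$ and $\W_{1/2}\ge-c\,m\,g(\frac12)$.
\end{proof}

We set $e(m)=c^{-1}\inf_{\A_m}\W$, so that $e(0)=0$ and $e(1)=\xi_{d,s}\in(-\infty,+\infty]$. For
$m>0$, the map $E\mapsto\hat E=m^{-(s+1)/d}E(m^{-1/d}\,\cdot)$ is a bijection from $\A_m$ to $\A_1$,
and the same rescaling sends $E_\eta$ to $\hat E_{m^{1/d}\eta}$. A change of variables gives
$\W(E)=m^{1+s/d}\W(\hat E)$ in case \eqref{riesz}, and $\W(E)=m(\W(\hat E)-\frac cd\log m)$ in case
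\eqref{log}. Therefore
\begin{equation}\label{scaling}
e(m)=\xi_{d,s}\,m^{1+\frac sd},\qquad\text{respectively}\qquad e(m)=\xi_{d,0}\,m-\frac md\log m.
\end{equation}
Directly from the definitions, every admissible $P$ satisfies
\begin{equation}\label{trivial}
\widetilde\W(P)\ge\int_\Sigma e(\muv(x))\,dx.
\end{equation}

\section{Lower bound by the ergodic theorem}\label{seclower}

We follow the method of \cite{gl,ss2d}. Fix a continuous probability density $w>0$ on $\R^d$. If
$E\in L^q_\loc$ is compatible with a pair $(\nu,b)$ such that $b\le\om$, we set
\[
J_\eta(E)=\frac1c\int_{\R^{d+k}}w(x)\,\yg|E_\eta|^2,
\]
and we set $J_\eta(E)=+\infty$ otherwise.

\begin{lem}\label{compact}
Let $0<\eta<1$, and let $E^j$ be compatible with $(\nu_j,b_j)$, with $\sup_jJ_\eta(E^j)<\infty$. Along
a subsequence, $E^j\to E$ in $L^q_\loc$ and $b_j\to b$ weakly-$*$ in $L^\infty$, where $E$ is compatible
with $(\nu,b)$ for some $\nu$, and $J_\eta(E)\le\liminf_jJ_\eta(E^j)$. In particular the sublevel sets
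of $J_\eta$ are compact.
\end{lem}

\begin{proof}
By Lemma \ref{count}, the $\nu_j$ are locally bounded. After extraction, $\nu_j$ converges vaguely to a
configuration $\nu$, $b_j\to b$ weakly-$*$, and $E^j_\eta$ converges weakly in
$L^2_\loc(\yg dX)$ to some $E'$. Fix $\tilde q\in(q,q_0)$. By H\"older's inequality,
$L^2_\loc(\yg dX)$ embeds in $L^{\tilde q}_\loc$. Also $\nab f_\eta\in L^{\tilde q}$ and the points of
$\nu_j$ converge locally to those of $\nu$, so $\nab f_\eta*\nu_j\to\nab f_\eta*\nu$ in
$L^{\tilde q}_\loc$. Hence $E^j$ converges weakly in $L^{\tilde q}_\loc$ to the gradient field
$E=E'+\nab f_\eta*\nu$. Passing to the limit in \eqref{weak}, we see that $E$ is compatible with
$(\nu,b)$ and that $E_\eta=E'$. The inequality on $J_\eta$ follows by weak lower semicontinuity.

To see that the convergence is strong, write $E^j=\nab h_j$. If $k=0$, then $-\Delta h_j=c(\nu_j-b_j)$
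in $\Omega=\R^d$. If $k=1$, then $-\Delta h_j=\gamma\,\partial_yh_j/y$ in $\Omega=\{y\neq0\}$. In both
cases $\Delta h_j$ and $\nab h_j$ are locally bounded in $\Omega$ as measures. Writing $h_j$ locally as
the sum of a Newtonian potential and a harmonic function shows that $\nab h_j$ is relatively compact in
$L^1_\loc(\Omega)$. So $E^j\to E$ locally in measure, and the bound in $L^{\tilde q}_\loc$ gives
convergence in $L^q_\loc$.
\end{proof}

\begin{pro}\label{lower}
Let $\xbf_n$ be configurations such that $\F_n(\xbf_n)$ is bounded above. Then $\{P_n\}$ is relatively
compact. If $P_n\to P$ along a subsequence, then $P$ is admissible and, along this subsequence,
$\liminf\F_n(\xbf_n)\ge\widetilde\W(P)$.
\end{pro}

\begin{proof}
Let $0<\eta<1$. Since $\int_\Sigma w(x'-Lx)\,dx\le1/n$ for every $x'$, Fubini's theorem and
\eqref{onsager} give
\begin{equation}\label{meanJ}
|\Sigma|\int J_\eta\,dP_n\le\frac1n\|(E_n)_\eta\|^2\le\F_n(\xbf_n)+g(\eta)+2\om a_\eta.
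\end{equation}
By Lemma \ref{compact} and Markov's inequality, $\{P_n\}$ is tight, hence relatively compact. From now
on $P_n\to P$. As $J_\eta$ is nonnegative and lower semicontinuous,
$\int J_\eta\,dP\le\liminf\int J_\eta\,dP_n$.

The first marginal of $P$ is uniform on $\Sigma$. By Skorokhod's representation theorem, there are
random variables $(x^n,E^n)$ of law $P_n$ which converge almost surely to some $(x,E)$ of law $P$.
Almost surely, $x$ is a point of continuity of $\muv$, and $\liminf J_\eta(E^n)<\infty$ by Fatou's
lemma. The background $\muv(x^n+\cdot/L)$ of $E^n$ then converges locally uniformly to the constant
$\muv(x)$, and Lemma \ref{compact} shows that $E\in\A_{\muv(x)}$.

Let $\vp$ and $\Psi$ be bounded continuous functions on $\Sigma$ and $L^q_\loc$ respectively, and extend
$\vp$ by zero. For $z\in\R^d$,
\[
\int\vp(x)\Psi(T_zE)\,dP_n=\frac1{|\Sigma|}\int_{\R^d}\vp(x-z/L)\,\Psi(T_{Lx}E_n)\,dx,
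\]
and $\vp(\cdot-z/L)\to\vp$ in $L^1$. Hence $P$ is invariant under $(x,E)\mapsto(x,T_zE)$. For almost
every $x$, the conditional law of $E$ given $x$ is thus invariant under $T_z$ for all rational $z$, and
by continuity for all $z$. So $P$ is admissible.

We now use Wiener's ergodic theorem (see \cite{becker}): for a measure-preserving action of $\R^d$ on a
probability space, the averages over $K_R$ of the translates of an integrable function converge almost
surely, as $R\to\infty$, to a function with the same integral. By translation invariance, the function
$\|E_\eta\|^2_{K_1}$ has the same $P$-integral as $J_\eta$. The integral of its translates over $K_R$
lies between $\|E_\eta\|_{K_{R-1}}^2$ and $\|E_\eta\|_{K_{R+1}}^2$. Therefore
\[
\int J_\eta\,dP=\int\Big(\frac1c\W_\eta(E)+\muv(x)g(\eta)\Big)dP
=\frac1c\int\W_\eta\,dP+\frac{g(\eta)}{|\Sigma|}.
\]
With \eqref{meanJ}, this yields $\frac{|\Sigma|}c\int\W_\eta\,dP\le\liminf\F_n(\xbf_n)+2\om a_\eta$. We
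let $\eta\to0$, using Fatou's lemma and the lower bound of Proposition \ref{mono}.
\end{proof}

\section{From measures to points}\label{secpoints}

Fix $A>2$ such that $\Sigma\subset K_{A-2}$. Let $\omega(t)=t(1-\log t)$ for $t\in(0,1]$, and
$\omega(0)=0$.

\begin{pro}\label{points}
Let $\tau$ be a positive regular measure of mass $n$, supported in $K_{AL}\times[-1,1]^k$. Assume that
$\tau\ge\sum_{i=1}^M\delta_{p_i}^{(\eta)}$ for some $\eta>0$ and some points $p_1,\dots,p_M\in\R^d$, not
necessarily distinct. Then
\[
\min\F_n\le\frac1n\big(D(\tau-\mu')-Mg(\eta)\big)+C_0\,\omega\Big(1-\frac Mn\Big),
\]
where $C_0$ depends only on $d$ and $A$.
\end{pro}

\begin{proof}
\noindent\textbf{Step 1.} \emph{Splitting $\tau$ into unit masses.}\\
We write $\tau=\tau_1+\dots+\tau_n$, where the $\tau_i$ are regular probability measures and the last
$M$ of them are the $\delta_{p_i}^{(\eta)}$. The other $N=n-M$ are chosen successively, for
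$j=N,N-1,\dots,1$. At stage $j$, the part of $\tau$ not yet used has mass $j$. Cut $K_{AL}$ into
$\lfloor j^{1/d}\rfloor^d\le j$ equal cubes. For one of these cubes $Q$, the unused part gives mass at
least $1$ to $Q\times[-1,1]^k$, and we let $\tau_j$ be its normalized restriction to this set. Then
$\diam\supp\tau_j\le C(n/j)^{1/d}$, with $C$ depending only on $d$ and $A$.

By Lemma \ref{pot}, $D(\tau_j)\ge0$ if $s>0$, and $D(\tau_j)\ge-\frac1d\log(n/j)-\log C$ if $s=0$.
Since $\sum_{j=1}^N\log(n/j)\le n\,\omega(N/n)$ and $N\le n\,\omega(N/n)$, in both cases
\begin{equation}\label{self}
\sum_{i=1}^nD(\tau_i)\ge Mg(\eta)-C_0\,n\,\omega(N/n).
\end{equation}

\noindent\textbf{Step 2.} \emph{Moving the unit masses onto the support of $\mu'$.}\\
Consider
\[
\Phi(\tau_1,\dots,\tau_n)=D\Big(\sum_i\tau_i-\mu'\Big)-\sum_iD(\tau_i)
=\sum_{i\neq j}D(\tau_i,\tau_j)-2\sum_iD(\tau_i,\mu')+D(\mu').
\]
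It depends on $\tau_1$ only through the term $2\int U\,d\tau_1$, where $U=h^{\sigma-\mu'}$ and
$\sigma=\sum_{j\neq1}\tau_j$ has mass $n-1$. Let $\ep>0$. By item 3 of Lemma \ref{pot}, the set
\[
S=\Big\{U<\int U\,d\tau_1+\ep\Big\}
\]
has positive $\mu'$-measure. Replacing $\tau_1$ by the normalized restriction of $\mu'$ to $S$
increases $\Phi$ by at most $2\ep$.

We do the same for $\tau_2,\dots,\tau_n$ in turn. This produces probability measures
$\tilde\tau_1,\dots,\tilde\tau_n$ on $\R^d$, each with a bounded density with respect to $\mu'$, such
that
\[
\int G_n\,d\tilde\tau_1\cdots d\tilde\tau_n=\Phi(\tilde\tau_1,\dots,\tilde\tau_n)
\le\Phi(\tau_1,\dots,\tau_n)+2n\ep.
\]
Under the product measure, the points $x_i'$ are almost surely distinct and satisfy $\zeta(x_i'/L)=0$.
By \eqref{split}, the left-hand side is thus at least $n\min\F_n$. We let $\ep\to0$ and use
\eqref{self}.
\end{proof}

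Taking $\tau=\mu'$ and $M=0$ gives $\min\F_n\le C_0$. Proposition \ref{lower} therefore applies to
minimizers, and \eqref{trivial} shows that $\xi_{d,s}<\infty$. By \eqref{scaling}, the function $e$ is
finite and continuous on $[0,\infty)$.

\section{The upper bound and the proof of the main result}\label{secupper}

\begin{pro}\label{upper}
We have $\displaystyle\limsup_{n\to\infty}\,\min\F_n\le\int_\Sigma e(\muv(x))\,dx$.
\end{pro}

\begin{proof}
\noindent\textbf{Step 1.} \emph{Choice of the data.}\\
Let $Q_j\subset\R^d$ be finitely many closed cubes with disjoint interiors and edges parallel to the
axes. Let $m_j>0$ and $\ep\in(0,\frac12)$ be such that
\begin{equation}\label{room}
m_j\le(1-2\ep)\,\muv\quad\text{on }Q_j.
\end{equation}
For each $j$, take any $E^j\in\A_{m_j}$ with $\W(E^j)<\infty$, and let $\nu_j$ be its configuration.
Fix $\eta,\theta\in(0,1)$. For each $n$ we translate $E^j$ and $\nu_j$, without changing their names, so
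that the origin is moved to the center of $LQ_j$. By the definition of $\W_\eta$ and by Lemma
\ref{count},
\begin{gather}
\limsup_{n\to\infty}\frac1n\|E^j_\eta\|_{LQ_j}^2
\le|Q_j|\Big(\frac1c\W_\eta(E^j)+m_jg(\eta)\Big)<\infty,\label{enj}\\
n^{-1}\nu_j(L\,\cdot)\to m_j\,dx\quad\text{vaguely}.\label{densj}
\end{gather}

Let $Q_j^\theta$ be the cube $Q_j$ shrunk by the factor $\theta$ about its center. Choose a smooth
function $0\le\chi_j\le1$, compactly supported in the interior of $Q_j$ and equal to $1$ near
$Q_j^\theta$. Set $\chi_j'(x,y)=\chi_j(x/L)$ and $B=\max_j\sup|\nab\chi_j|$.

Finally, let $\kappa$ be the convolution square of a smooth even probability density supported in the
ball of radius $\frac12$ of $\R^d$. Its Fourier transform takes values in $[0,1]$. For a small $r>0$,
independent of $n$, put $\ell=rL$ and $\kappa_\ell=\ell^{-d}\kappa(\cdot/\ell)$. Convolution with
$\kappa_\ell$ acts on the variable $x$ only.
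\medskip

\noindent\textbf{Step 2.} \emph{Cutting off and removing the local average.}\\
Define the regular measures
\[
\lambda=\sum_j\chi_j'\,\big(\nu_j^{(\eta)}-m_j\big),\qquad\rho=\lambda-\kappa_\ell*\lambda.
\]
The measure $\rho$ has mass zero. We claim that
\begin{equation}\label{key}
D(\rho)\le(1+Br)^2\sum_j\|E^j_\eta\|_{LQ_j}^2.
\end{equation}
Let $\vp\in C_c^\infty(\R^{d+k})$ and $\psi=\vp-\kappa_\ell*\vp$. Plancherel's theorem in $x$, for each
fixed $y$, gives $\|\nab\psi\|\le\|\nab\vp\|$. Averaging the inequality
$\|\vp-\vp(\cdot-z)\|\le|z|\,\|\nab\vp\|$ against $\kappa_\ell(z)\,dz$ gives
$\|\psi\|\le\ell\,\|\nab\vp\|$. By \eqref{weak} and the Cauchy--Schwarz inequality,
\begin{align*}
\Big|\int\vp\,d\rho\Big|=\Big|\int\psi\,d\lambda\Big|
&=\Big|\sum_j\langle E^j_\eta,\nab(\chi_j'\psi)\rangle\Big|\\
&\le\Big(\sum_j\|E^j_\eta\|_{LQ_j}^2\Big)^{\frac12}\Big(\|\nab\psi\|+\frac BL\|\psi\|\Big)\\
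&\le\Big(\sum_j\|E^j_\eta\|_{LQ_j}^2\Big)^{\frac12}(1+Br)\,\|\nab\vp\|.
\end{align*}
The claim follows from item 1 of Lemma \ref{pot}.
\medskip

\noindent\textbf{Step 3.} \emph{A positive measure of mass $n$.}\\
We add $\rho$ to the background, after smearing most of the latter:
\[
\tau=\ep\mu'+(1-\ep)(\mu')^{(\eta)}+\rho.
\]
This is a regular measure of mass $n$. Writing $\lambda=\lambda_+-b$, with
$\lambda_+=\sum_j\chi_j'\nu_j^{(\eta)}$ and $b=\sum_jm_j\chi_j'$, we have
\[
\tau=\lambda_++\Big[\ep\mu'-(b-\kappa_\ell*b)\Big]
+\Big[(1-\ep)(\mu')^{(\eta)}-\kappa_\ell*\lambda_+\Big].
\]
We check that both brackets are nonnegative if $r$ is small enough and $n$ is then large enough.

Outside the cubes $LQ_j$ we have $b=0$, so the first bracket is nonnegative there. On these cubes,
$b-\kappa_\ell*b\le\om Br$ while $\ep\mu'\ge\ep\min_jm_j$, which suffices for small $r$.

For the second bracket, let $\nu_j^\circ$ be the restriction of $\nu_j$ to the points at distance at
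most $1$ from $L\supp\chi_j$. Then $\lambda_+\le\sum_j(\nu_j^\circ)^{(\eta)}$. For small $r$ and large
$n$, the function $\kappa_\ell*\nu_j^\circ$ is supported in the interior of $LQ_j$. The functions
$r^{-d}\kappa((x-\cdot)/r)$, $x\in Q_j$, are equicontinuous and supported in a fixed compact set, so
\eqref{densj} implies that $\kappa_\ell*\nu_j\to m_j$ uniformly on $LQ_j$. In view of \eqref{room}, for
large $n$ we get
\[
\sum_j\kappa_\ell*\nu_j^\circ\le(1-\ep)\mu'\quad\text{in }\R^d.
\]
Convolving with $\delta_0^{(\eta)}$ gives $\kappa_\ell*\lambda_+\le(1-\ep)(\mu')^{(\eta)}$, as required.

Thus $\tau\ge\lambda_+\ge0$, and $\tau$ is supported in $K_{AL}\times[-1,1]^k$ because
$Q_j\subset\Sigma$. For large $n$, the measure $\lambda_+$ dominates the sum of the $\delta_p^{(\eta)}$
over all $j$ and all points $p$ of $\nu_j$ in $LQ_j^\theta$. By \eqref{densj}, the number $M$ of these
points satisfies
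\begin{equation}\label{M}
\frac Mn\to\theta^d\,\mathsf m,\qquad\text{where }\mathsf m=\sum_jm_j|Q_j|.
\end{equation}

\noindent\textbf{Step 4.} \emph{Conclusion.}\\
We have $\tau-\mu'=\rho+\sigma$ with $\sigma=(1-\ep)((\mu')^{(\eta)}-\mu')$. The potential
$h^\sigma=-(1-\ep)f_\eta*\mu'$ is bounded by $\om a_\eta$ in absolute value, by \eqref{aeta}. The
measure $2\rho+\sigma=2(\tau-\mu')-\sigma$ has total variation at most $6n$. Hence
\[
D(\tau-\mu')=D(\rho)+\int h^\sigma\,d(2\rho+\sigma)\le D(\rho)+6n\,\om a_\eta.
\]
We apply Proposition \ref{points} to $\tau$ and use \eqref{key}, \eqref{enj} and \eqref{M}:
\begin{multline*}
\limsup_{n\to\infty}\,\min\F_n\le(1+Br)^2\Big(\frac1c\sum_j|Q_j|\,\W_\eta(E^j)+\mathsf m\,g(\eta)\Big)\\
-\theta^d\,\mathsf m\,g(\eta)+6\om a_\eta+C_0\,\omega(1-\theta^d\mathsf m).
\end{multline*}
Let $r\to0$, then $\theta\to1$, which cancels the terms in $g(\eta)$, and then $\eta\to0$. Taking the
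infimum over the fields $E^j$, we obtain
\[
\limsup_{n\to\infty}\,\min\F_n\le\sum_j|Q_j|\,e(m_j)+C_0\,\omega(1-\mathsf m).
\]

It remains to choose the cubes. For $i\ge3$, take the dyadic cubes of side $2^{-i}$ on which
$\inf\muv>0$, with $\ep=1/i$ and $m_j=(1-2\ep)\inf_{Q_j}\muv$. By \eqref{ass}, the step functions
$\sum_jm_j\mathbf 1_{Q_j}$ converge to $\muv$ almost everywhere as $i\to\infty$. They are bounded by
$\om$ almost everywhere and supported in $\Sigma$. By dominated convergence, $\mathsf m\to1$ and
$\sum_j|Q_j|\,e(m_j)\to\int_\Sigma e(\muv)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\xbf_n$ minimize $H_n$. We saw in Section \ref{secpoints} that $\F_n(\xbf_n)\le C_0$ and that
$\xi_{d,s}$ is finite. By Proposition \ref{lower}, $\{P_n\}$ is relatively compact and its limit points
are admissible. If $P_n\to P$ along a subsequence, then \eqref{trivial} and Propositions \ref{lower}
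and \ref{upper} give, along this subsequence,
\[
\int_\Sigma e(\muv)\le\widetilde\W(P)\le\liminf\F_n(\xbf_n)\le\limsup\F_n(\xbf_n)\le\int_\Sigma e(\muv).
\]
All these quantities are therefore equal, and \eqref{scaling} gives their value. Since it does not
depend on the subsequence, the whole sequence $\F_n(\xbf_n)$ converges. Since \eqref{trivial} holds for
every admissible measure, $P$ minimizes $\widetilde\W$. Equality in \eqref{trivial} means that
$\W(E)=c\,e(\muv(x))$ for $P$-a.e.\ $(x,E)$, that is, $E$ minimizes $\W$ in $\A_{\muv(x)}$. In
particular $\W$ has a minimizer in $\A_m$ for some $m>0$, hence in $\A_1$ by scaling.
\end{proof}

\end{document}
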